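\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\numberwithin{equation}{section}

\title[Ono's condition for Chow semistability]
{An elementary proof of Ono's condition for Chow semistability of
polarized toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono proved that if the projective toric manifold of an integral Delzant
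polytope is Chow semistable, then the mean of the lattice points of the
polytope is its barycenter. We give a short proof from the definition of
the Chow form. When one of its arguments is a monomial, the Chow form
splits into the Chow forms of the facets. The resulting recursion for its
torus weight is solved by the divergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

Chow stability is one of the conditions by which geometric invariant theory
selects the projective varieties to be included in a moduli space \cite{m}.
For a variety with many automorphisms it is very restrictive. Even a toric
K\"ahler--Einstein manifold can be asymptotically Chow unstable \cite{osy}.
For toric manifolds, Ono found an obstruction that can be read from the
polytope.

An $n$-dimensional polytope $\Delta\subset\R^n$ is \emph{integral Delzant} if
its vertices lie in $\Z^n$ and the primitive edge vectors at each vertex
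form a basis of $\Z^n$. We write $(X_\Delta,L_\Delta)$ for the corresponding
polarized toric manifold and $dv$ for Lebesgue measure. Our aim is a simple
proof of the following statement.

\begin{thm}[{\cite[Theorem 1.2]{ono}}]\label{main}
Suppose that $\Delta\subset\R^n$ is integral Delzant of dimension $n$, that
$i\ge1$ is an integer, and that $(X_\Delta,L_\Delta^i)$ is Chow semistable.
Then
\begin{equation}\label{e:main}
\sum_{\ba\in i\Delta\cap\Z^n}\ba
=\frac{i\,\#(i\Delta\cap\Z^n)}{\vol(\Delta)}\int_\Delta\bx\,dv.
\end{equation}
\end{thm}

The whole difficulty is to find the weight with which the torus acts on the
Chow form. Each earlier proof known to us takes this weight from a
substantial general theorem.

\begin{enumerate}
\item Ono uses the theorem of Kapranov, Sturmfels and Zelevinsky that the
Chow polytope of a toric variety is its secondary polytope \cite{ksz,gkz}.
Yotsutani's derivation \cite{y} also goes through secondary polytopes.
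\item Lee, Li, Sturm and Wang \cite[Section 2]{llsw} use toric test
configurations and Mumford's theorem \cite[Proposition 2.11]{m} that the
Chow weight is the leading coefficient of the Hilbert weights. See also
Futaki \cite[Section 6]{f}. The deduction is short, but all the information
about the Chow form comes from Mumford's theorem.
\item Seyyedali \cite[Appendix A]{s} uses an identity of Zhang from the
theory of balanced embeddings \cite{z}. Li, Sheng and Yao \cite{lsy} use a
formula for Chow weights from non-Archimedean pluripotential theory.
\end{enumerate}

The proof below needs no triangulations, degenerations, asymptotic
expansions or metrics, and it does not use the Hilbert--Mumford criterion.
The Chow form is an eigenvector of the torus, so we may compute its weight
after setting one argument equal to a monomial. What remains is a product of
Chow forms of facets, and induction on the dimension applies. The tools are
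Bertini's theorem, the continuity of the zeros of a holomorphic function of
one variable, and the divergence theorem.

The intermediate statements are known, and we prove each of them.
Lemma \ref{section} belongs to the classical theory of Chow forms, which goes
back to \cite{cw}. Its toric case \eqref{e:factor} is contained in the product
formulas of Pedersen and Sturmfels \cite{ps} and of D'Andrea and Sombra
\cite{ds}. For the weight formula, Proposition \ref{weight}, see
\cite[Chapter 9, Proposition 1.3]{gkz} and \cite[Theorem 3.16]{djs}. Two works
are close to ours in method. Philippon and Sombra \cite[Section VII]{phs}
interpret the B\'ezout theorem for Chow weights, in the case of a monomial
divisor, as a polyhedral decomposition of a volume. Burgos Gil, Philippon and
Sombra \cite[Theorem 5.1.6]{bps} compute local heights of toric varieties by
induction over the facets. Our contribution is to carry out this induction
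on the Chow form itself and for affine weights only. This suffices for
Theorem \ref{main} and requires none of the surrounding theory.

Section 2 contains the definitions and the lemma on hyperplane sections.
Section 3 contains the computation of the weight, the proof of
Theorem \ref{main}, its extension to singular toric varieties, and an
example.

\section{Preliminaries}

Let $V$ be the space of linear forms on $\C^{N+1}$, and let $X\subset\C P^N$
be an irreducible variety of dimension $n$ and degree $d$.

\begin{defn}[{see \cite[Chapter 3, Section 2]{gkz}}]\label{chow}
The \emph{Chow form} $R_X(f_0,\dots,f_n)$ is the irreducible polynomial on
$V^{n+1}$, unique up to a scalar, which vanishes exactly when
$f_0,\dots,f_n$ have a common zero on $X$. It is homogeneous of degree $d$
in each $f_j$. The variety $X$ is \emph{Chow semistable} if $0$ is not in the
closure of the $SL(V)$-orbit of $R_X$. For a very ample line bundle $L$, Chow
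semistability of $(X,L)$ refers to the embedding by $H^0(X,L)$.
\end{defn}

In \cite{ono} the same form is written in Pl\"ucker coordinates, that is, in
the maximal minors of the coefficient matrix of $f_0,\dots,f_n$.

A point $p\in\C P^N$ gives a linear function $f\mapsto f(p)$ on $V$, defined
up to a scalar. The definition has the following consequence.
\begin{itemize}
\item[$(*)$] If $n$ of the arguments of $R_X$ have exactly $d$ common zeros
$p_1,\dots,p_d$ on $X$, then $R_X$, as a function of the remaining argument
$f$, is a nonzero constant times $f(p_1)\cdots f(p_d)$.
\end{itemize}
Indeed, it is a form of degree $d$ whose zero set is the union of the $d$
distinct hyperplanes $\{f(p_k)=0\}$.

\begin{lem}\label{section}
Let $X$ be smooth of dimension $n\ge1$. Suppose that $g\in V$ does not vanish
identically on $X$ and has divisor $\sum_k m_kY_k$ there, with $Y_k$
irreducible. Then for some constant $c\ne0$,
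\begin{equation}\label{e:section}
R_X(g,f_1,\dots,f_n)=c\prod_k R_{Y_k}(f_1,\dots,f_n)^{m_k}.
\end{equation}
\end{lem}

\begin{proof}
Fix general $f_2,\dots,f_n$, and regard both sides as functions of $f_1$. By
Bertini's theorem, $f_2,\dots,f_n$ cut out on $X$ a smooth curve $C$ of
degree $d$ which meets each $Y_k$ transversally in $\deg Y_k$ points. (If
$n=1$, then $C=X$.) The divisor of $g$ on $C$ is therefore
$\sum_k m_k(C\cap Y_k)$. By $(*)$ for the varieties $Y_k$, the product in
\eqref{e:section} is a nonzero constant times
\[
\Pi_g(f_1):=\prod_{p\in C}f_1(p)^{\ord_p(g|_C)}.
\]

A general $g'\in V$ has $d$ simple zeros on $C$, so $R_X(g',f_1,\dots,f_n)$
is proportional to $\Pi_{g'}(f_1)$ by $(*)$. As $g'\to g$, these zeros tend
to the zeros of $g|_C$, counted with multiplicity, by Hurwitz's theorem.
Hence $R_X(g,f_1,\dots,f_n)$ is also a constant times $\Pi_g(f_1)$. This
constant is nonzero, since $f_1$ can be chosen to avoid the finitely many
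zeros of $g|_C$.

Thus $R_X(g,\cdot)/\prod_kR_{Y_k}^{m_k}$ is a nonzero rational function on
$V^n$ that does not depend on $f_1$. The same argument applies to every
$f_j$, so it is constant.
\end{proof}

\section{Chow semistability of polarized toric manifolds}

Let $P\subset\R^n$ be an integral Delzant polytope of dimension $n$, and put
$A=P\cap\Z^n$. Take homogeneous coordinates $z_\ba$ indexed by $\ba\in A$.
They form a basis of $V$. Embedded by $H^0(X_P,L_P)$, the manifold $X_P$ is
the closure of
\begin{equation}\label{e:param}
\{[\xi^\ba]_{\ba\in A}\mid \xi\in(\C^\times)^n\}.
\end{equation}
Each facet $F$ is integral Delzant with respect to the lattice points of its
affine span. Its toric manifold $X_F$ lies in the subspace
$\{z_\ba=0\text{ for }\ba\notin F\}$. We write $R_P$ and $R_F$ for the Chow
forms, so $R_F$ involves only the coefficients of the $z_\ba$ with
$\ba\in F$.

Let $h_F$ be the affine function which vanishes on $F$ and whose gradient is
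the primitive inward normal of $F$. Lebesgue measure on $F$, normalized by
the lattice, is $d\sigma=dS/|\nabla h_F|$, where $dS$ is Euclidean surface
measure. We shall use the standard formula
\begin{equation}\label{e:div}
\divi(z_\ba|_{X_P})=\sum_F h_F(\ba)\,X_F\qquad(\ba\in A).
\end{equation}
To see it, recall that $X_P$ is covered by the charts
$\{z_\bw\ne0\}\cong\C^n$, one for each vertex $\bw$. If $F_1,\dots,F_n$ are
the facets through $\bw$, then in this chart
$z_\ba/z_\bw=y_1^{h_{F_1}(\ba)}\cdots y_n^{h_{F_n}(\ba)}$ and
$X_{F_k}=\{y_k=0\}$. The other $X_F$ do not meet the chart.

Let $\ell$ be an affine function on $\R^n$ with integer coefficients. Define
a one-parameter subgroup of $GL(V)$ by
\[
\lambda_t\,z_\ba=t^{\ell(\ba)}z_\ba\qquad(t\in\C^\times).
\]
On the set \eqref{e:param} it acts by a translation of the torus. It therefore
preserves $X_P$, and hence the line $\C R_P$. So there is an integer
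$w_P(\ell)$ with
\begin{equation}\label{e:eigen}
R_P(\lambda_tf_0,\dots,\lambda_tf_n)=t^{w_P(\ell)}R_P(f_0,\dots,f_n).
\end{equation}

\begin{prop}\label{weight}
We have $\displaystyle w_P(\ell)=(n+1)!\int_P\ell\,dv$.
\end{prop}

\begin{proof}
We use induction on $n$. If $P$ is a point $\ba$, which has measure $1$, then
$R_P(f_0)$ is the coefficient of $z_\ba$ in $f_0$, and $w_P(\ell)=\ell(\ba)$.

Let $n\ge1$, put $d=\deg X_P$, and fix any $\ba\in A$. By Lemma \ref{section}
and \eqref{e:div},
\begin{equation}\label{e:factor}
R_P(z_\ba,f_1,\dots,f_n)=c\prod_FR_F(f_1,\dots,f_n)^{h_F(\ba)},\qquad c\ne0.
\end{equation}
Put $f_0=z_\ba$ in \eqref{e:eigen} and compare powers of $t$ using
\eqref{e:factor}. Since $R_P$ has degree $d$ in $f_0$, we get
\begin{equation}\label{e:rec}
w_P(\ell)=d\,\ell(\ba)+\sum_Fh_F(\ba)\,w_F(\ell).
\end{equation}

The vector field $\ell(\bx)(\bx-\ba)$ has divergence
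$(n+1)\ell(\bx)-\ell(\ba)$. Its outward normal component along $F$ is
$\ell(\bx)h_F(\ba)/|\nabla h_F|$. So the divergence theorem gives
\begin{equation}\label{e:gauss}
(n+1)\int_P\ell\,dv=\vol(P)\,\ell(\ba)+\sum_Fh_F(\ba)\int_F\ell\,d\sigma.
\end{equation}
By induction $w_F(\ell)=n!\int_F\ell\,d\sigma$. Subtracting $n!$ times
\eqref{e:gauss} from \eqref{e:rec} leaves
\[
w_P(\ell)-(n+1)!\int_P\ell\,dv=\bigl(d-n!\vol(P)\bigr)\,\ell(\ba).
\]
For $\ell=1$ we have $w_P(1)=(n+1)d$ by homogeneity, and this identity
becomes $n\,(d-n!\vol(P))=0$. Hence its right side vanishes for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P=i\Delta$, so that $(X_P,L_P)=(X_\Delta,L_\Delta^i)$. Fix
$j\in\{1,\dots,n\}$ and let
\[
\ell(\bx)=(\#A)\,x_j-\sum_{\ba\in A}a_j .
\]
Then $\sum_{\ba\in A}\ell(\ba)=0$, so $\lambda_t\in SL(V)$. By
\eqref{e:eigen}, the orbit of $R_P$ contains $t^{w_P(\ell)}R_P$ for all
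$t\in\C^\times$. Semistability forces $w_P(\ell)=0$, and
Proposition \ref{weight} gives $\int_P\ell\,dv=0$. As $j$ was arbitrary,
\begin{equation}\label{e:bary}
\sum_{\ba\in A}\ba=\frac{\#A}{\vol(P)}\int_P\bx\,dv.
\end{equation}
This is \eqref{e:main}, because $\vol(P)=i^n\vol(\Delta)$ and
$\int_P\bx\,dv=i^{n+1}\int_\Delta\bx\,dv$.
\end{proof}

\begin{rem}
The argument also gives the version for singular varieties in
\cite[Theorem 3.4]{ono}. Let $A\subset\Z^n$ be any finite set whose convex
hull $P$ has dimension $n$, and let $X_A$ be the closure of \eqref{e:param}.
Now let $X_P$ denote the normal toric variety of $P$, on which \eqref{e:div}
still holds \cite[Sections 3.3 and 3.4]{ful}. The $z_\ba$ define a finite
surjection $\varphi:X_P\to X_A$. Put $R_P=R_{X_A}^{\deg\varphi}$ and
$d=\deg\varphi\cdot\deg X_A$, and define $R_F$ from $A\cap F$ in the same way.

A general fiber of $\varphi$ has $\deg\varphi$ points. So for general linear
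forms $(*)$ holds for $R_P$, with the zeros taken on $X_P$, and likewise for
$R_F$. Since $X_P$ is smooth in codimension one, Bertini's theorem for base
point free systems still gives a smooth curve $C$ in the smooth locus of
$X_P$, transversal to every $X_F$. The proof of Lemma \ref{section}
therefore yields \eqref{e:factor}, and the rest is unchanged. Thus
\eqref{e:bary} holds whenever $X_A$ is Chow semistable.
\end{rem}

We close by following the computation on the Hirzebruch surfaces studied in
\cite{ono}. Let $P$ have vertices $(0,0),(0,1),(1,1),(k,0)$, where $k\ge2$.
Then $d=k+1$ and $\#A=k+3$. Two edges miss the origin, and the values of
$h_F(0,0)$ for them are $1$ and $k$. Both have lattice length one, so their
Chow forms are determinants. If $[\ba,\bb]$ denotes the $2\times2$ minor
formed by the coefficients of $z_\ba$ and $z_\bb$ in $f_1,f_2$, then
\eqref{e:factor} reads
\[
R_P(z_{(0,0)},f_1,f_2)=c\,[(0,1),(1,1)]\cdot[(1,1),(k,0)]^k .
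\]
The function $\ell=(k+3)x_2-2$ has sum zero over $A$, and this factorization
gives
\[
w_P(\ell)=-2(k+1)+2(k+1)+k(k-1)=k(k-1)\ne0 .
\]
So $(X_P,L_P)$ is Chow unstable, as Ono found.

\end{document}
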